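\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Prescribing diffusion rates in the wind-tree model]
{A short proof that every diffusion rate occurs in the wind-tree model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crovisier, Hubert, Lanneau and Pardo proved that every number in $[0,1]$ is the diffusion rate of some direction in the periodic wind-tree model, provided that the parameters define a Veech surface. We give a short proof, in which the direction is obtained from an infinite product of Dehn twists. It uses no Lyapunov exponents and no ergodic theory. The proof applies to every trajectory that avoids the corners, and it prescribes the horizontal and vertical rates independently.
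\end{abstract}

\maketitle

\section{Introduction}

The wind-tree model goes back to P.~and T.~Ehrenfest~\cite{EE}, and its periodic form to Hardy and Weber~\cite{HaW}. Given $a,b\in(0,1)$, the table $T(a,b)$ is the complement in $\RR^2$ of the scatterers
$$
\left(-\tfrac a2,\tfrac a2\right)\times\left(-\tfrac b2,\tfrac b2\right)+\ZZ^2 .
$$
A particle leaves $x\in T(a,b)$ with velocity $\theta\in\mathbb S^1$ and bounces elastically on the scatterers. Its trajectory $(\phi^\theta_t(x))_{t\geq 0}$ is \emph{regular} if it never meets a corner. For each $\theta$, this holds for all $x$ outside countably many segments. The \emph{diffusion rate} of a regular trajectory is
$$
\delta_\theta(x)=\limsup_{t\to+\infty}\frac{\log|\phi^\theta_t(x)-x|}{\log t}.
$$
It lies in $[0,1]$, because the speed is one and the flights between collisions have length bounded below. Let $\mathcal D$ be the set of directions for which $\delta_\theta(x)$ takes a single value $\delta_\theta$ almost everywhere.

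By a theorem of Delecroix--Hubert--Leli\`evre~\cite{DHL}, almost every direction has rate $2/3$. Zorich asked which rates occur in the remaining directions. Crovisier--Hubert--Lanneau--Pardo~\cite{CHLP} answered this question for the parameters in
$$
\mathcal E=\Big\{(a,b)\in(0,1)^2;\ \tfrac1{1-a}=r+s\sqrt D,\ \tfrac1{1-b}=1-r+s\sqrt D\ \text{ for some } r,s\in\QQ,\ D\in\ZZ_{>0}\Big\},
$$
a set which contains all rational parameters. Our purpose is to give a simpler proof of their result.

\begin{Theorem}[{\cite[Theorem~1.1]{CHLP}}]
\label{thm:main}
If $(a,b)\in\mathcal E$, then $\{\delta_\theta;\ \theta\in\mathcal D\}=[0,1]$.
\end{Theorem}

\subsection*{Joint diffusion}
Define the horizontal and vertical rates $\delta^{\mathrm h}_\theta(x)$ and $\delta^{\mathrm v}_\theta(x)$ by replacing the vector $\phi^\theta_t(x)-x$ above with its first and its second coordinate, respectively. The proof controls the two coordinates separately and gives a stronger statement.

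\begin{Theorem}
\label{thm:joint}
Let $(a,b)\in\mathcal E$ and $\alpha,\beta\in[0,1]$. There is a direction $\theta$ in which every regular trajectory satisfies
$$
\delta^{\mathrm h}_\theta(x)=\alpha\quad\text{and}\quad\delta^{\mathrm v}_\theta(x)=\beta .
$$
\end{Theorem}

Theorem~\ref{thm:main} follows, since $\delta_\theta(x)=\max\{\delta^{\mathrm h}_\theta(x),\delta^{\mathrm v}_\theta(x)\}$.

\begin{Remark}
In~\cite{CHLP}, the pairs in $\{(0,0)\}\cup(0,1)^2$ are realized when $a$ and $b$ are quotients of odd integers. That paper also leaves open how far the set of joint rates can be from the set of pairs of Lyapunov exponents. For $a=b=1/2$ it observes that the latter lies on the diagonal, whereas Theorem~\ref{thm:joint} gives the whole square.
\end{Remark}

\subsection*{The method and earlier work}
The proof in~\cite{CHLP} identifies diffusion rates with Lyapunov exponents, using the deviation theorem of~\cite{DHL}. It shows that the exponents of ergodic measures form an interval, by periodic approximation and a reduction to uniformly hyperbolic cocycles over a shift. It then finds the endpoints of this interval, and obtains the value $1$ by a separate argument.

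We work directly with trajectories. A particle whose slope is about $1/p$ soon makes a horizontal flight of length about $p$, between two rows of scatterers. On the unfolded billiard there are affine maps which change the displacement along every path by a bounded amount only. Such a map turns this flight into a motion of the same size in another direction, slowed down by the expansion factor of the map. Arranging this at a sequence of scales produces any prescribed exponent, much as one prescribes the irrationality exponent of a number through its continued fraction.

Several ingredients are borrowed. The unfolding and the two planes in its cohomology come from~\cite{DHL}. The affine map we need (Proposition~\ref{prop:kernel}) is known to exist, by a theorem of Hooper--Weiss~\cite{HoW} combined with a commutator argument of Pardo~\cite{Par}; such maps give the rate $0$ in~\cite{Par,CHLP}. We keep Pardo's argument. We replace the theorem of Hooper--Weiss, which rests on Thurston's comparison of length spectra, with two explicit billiard trajectories. High powers of a parabolic element are used in~\cite{CHLP} to approach the exponent $1$. Approximation by directions with drifting trajectories appears in~\cite{HLT,HuW}, and horizontal and vertical twists are used in~\cite{Del} to build divergent directions. We do not reprove the results of~\cite{CHLP} on Lyapunov spectra or on other shapes of scatterers.

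\subsection*{Structure of the paper}
Section~\ref{sec:surfaces} describes the unfolded billiard and states the classical facts that we use. Section~\ref{sec:parabolic} constructs the affine map mentioned above. Section~\ref{sec:rates} proves Theorem~\ref{thm:joint}.

\section{Translation surfaces}
\label{sec:surfaces}

This section fixes the notation; compare \cite[Section~3]{DHL}. From now on $(a,b)\in\mathcal E$.

\subsection{Unfolding}
Take four copies of $T(a,b)/\ZZ^2$, with coordinates $(x_1,x_2)$, indexed by $(\varepsilon_1,\varepsilon_2)\in\{\pm1\}^2$. Glue copies that differ only in $\varepsilon_1$ along the vertical sides of the scatterer, and copies that differ only in $\varepsilon_2$ along the horizontal sides. The form $\varepsilon_1dx_1+i\varepsilon_2dx_2$ makes the result a translation surface $X$. It has four cone points of angle $6\pi$, hence genus $5$. Straight lines on $X$ with velocity $(v_1,v_2)$ correspond to billiard trajectories with velocity $(\varepsilon_1v_1,\varepsilon_2v_2)$.

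By a \emph{closed form} we mean a family of continuous local primitives, defined up to additive constants. A closed form can be integrated along paths and pulled back by homeomorphisms. If its cohomology class vanishes, it is the differential of a continuous real function on $X$. The maps $x_1,x_2\colon X\to\RR/\ZZ$ define closed forms $dx_1,dx_2$. Their integrals along a trajectory are the horizontal and vertical displacements of the particle in $T(a,b)$.

\subsection{Two planes in cohomology}
Let $\tau_j\colon X\to X$ change the signs of both $x_j$ and $\varepsilon_j$. The involutions $\tau_1$, $\tau_2$ and $\tau_1\tau_2$ are translations of $X$ without fixed points. Put
\begin{align*}
W_1&=\{w\in H^1(X,\RR);\ \tau_1^*w=-w,\ \tau_2^*w=w\},\\
W_2&=\{w\in H^1(X,\RR);\ \tau_1^*w=w,\ \tau_2^*w=-w\},
\end{align*}
so that $[dx_j]\in W_j$. By the Lefschetz formula, each of the three involutions has trace $2$ on $H^1(X,\RR)$. Hence
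$$
\dim W_1=\dim W_2=\tfrac14(10+2-2-2)=2 .
$$

\subsection{Multi-twists}
The quotient $L=X/\langle\tau_1,\tau_2\rangle$ is a unit square torus with an $a\times b$ hole whose opposite sides are glued. The hypothesis on $(a,b)$ enters only through the following theorem.

\begin{Theorem}[Calta~\cite{Cal}, McMullen~\cite{McM}; Veech~\cite{Vee}]
\label{thm:veech}
For $(a,b)\in\mathcal E$, the surface $L$ is a Veech surface. Consequently, in the direction of any closed regular geodesic, $L$ decomposes into cylinders with commensurable moduli.
\end{Theorem}

The last property passes to the finite cover $X$. In the direction of a closed regular geodesic of $X$, we can thus choose $s>0$ which is an integer multiple of the ratio circumference/height of every cylinder. The \emph{multi-twist} slides each point in this direction by $s$ times its height in its cylinder. It is an affine homeomorphism with parabolic derivative. It fixes the boundaries of the cylinders pointwise and preserves each closed geodesic inside them. It acts unipotently on $H^1(X,\RR)$, being a product of Dehn twists along disjoint curves. Finally, it commutes with $\tau_1$ and $\tau_2$, which permute the cylinders by translations, so it preserves $W_1$ and $W_2$.

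Fix a horizontal multi-twist $P_1$ and a vertical one $P_2$. Let $G$ be the group generated by all multi-twists, and let $\Gamma\subset\PSL(2,\RR)$ be its image under the derivative $g\mapsto Dg$. The group $\Gamma$ is discrete, as a subgroup of the Veech group of $X$~\cite{Vee}. It is non-elementary, since it contains $DP_1$ and $DP_2$.

A non-trivial normal subgroup of a non-elementary Fuchsian group is non-elementary (see \cite[Lemma~5.4]{HoW}). It therefore contains infinitely many hyperbolic elements, no two of which share a fixed point \cite[Theorem~5.1.3]{Bea}. We use these standard facts in the following form.

\begin{Lemma}
\label{lem:normal}
A non-trivial normal subgroup of $\Gamma$ contains a hyperbolic element whose two fixed directions avoid any given finite set.
\end{Lemma}

\section{Parabolic elements}
\label{sec:parabolic}

In this section we obtain the following map from commutators of multi-twists.

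\begin{Proposition}
\label{prop:kernel}
There is $K\in G$ which acts trivially on $W_1\oplus W_2$ and whose derivative $DK$ has four non-zero entries.
\end{Proposition}

We first find two closed geodesics that $W_2$ does not distinguish. They follow the same itinerary, except for extra pairs of bounces between two scatterers (Figure~\ref{fig:two}).

\begin{Lemma}
\label{lem:two}
There are two non-parallel closed regular geodesics $c_-,c_+$ on $X$ which define, by integration, the same non-zero linear form on $W_2$.
\end{Lemma}

\begin{figure}[ht]
\begin{tikzpicture}[scale=2.2]
\foreach \i in {0,1}{
  \foreach \j in {-1,0,1}{
    \filldraw[fill=gray!25] (\i-0.25,\j+0.25) rectangle (\i+0.25,\j+0.75);}
  \foreach \j in {0,1}{
    \draw[dotted] (\i-0.25,\j-0.25)--(\i-0.25,\j+0.25);
    \draw[dotted] (\i+0.25,\j-0.25)--(\i+0.25,\j+0.25);}}
\draw[thick,->] (0.25,0.1667)--(0.75,0.5)--(-0.25,1.1667);
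\draw[thick,dashed,->] (0.25,-0.1667)--(0.75,0.5)--(0.1875,1.25)--(-0.1875,0.75)--(-0.25,0.8333);
\end{tikzpicture}
\caption{One round of $c_-$ (solid) and of $c_+$ (dashed), for $a=b=1/2$ and $(k,m,n)=(1,2,1)$. The doors are dotted.}
\label{fig:two}
\end{figure}

\begin{proof}
Write $a'=1-a$ and $b'=1-b$. The table consists of vertical \emph{corridors} of width $a'$, between the columns of scatterers, and of \emph{gaps} of size $a\times b'$, between consecutive scatterers of a column. Call the vertical sides of a gap its \emph{doors}, and measure heights by $y=x_2-\frac12$. A point on the wall of a corridor lies inside a door if $\dist(y,\ZZ)<b'/2$, and inside the side of a scatterer if $\dist(y,\ZZ)>b'/2$.

Choose an odd integer $k$ such that $\xi=ka'b'/a\geq b'$. Dirichlet's theorem gives coprime integers $m,n$ with
$$
1\leq m\leq 1/b'\quad\text{and}\quad|m\xi-n|<b'.
$$
In particular $n\geq1$.

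\smallskip\noindent\emph{Passing through a corridor.}
Let $|h|<b'/2$. Launch a particle into a corridor from a door at height $h$, upwards and to the right, with slope $\sigma=(n-2h)/(ma')$. After $i$ crossings of the corridor its height is
$$
\frac{in}m+\Big(1-\frac{2i}m\Big)h .
$$
For $0<i<m$, the distance from this number to $\ZZ$ exceeds $1/m-b'/2\geq b'/2$. So the particle bounces $m-1$ times, and then reaches a door at height $n-h$.

\smallskip\noindent\emph{Passing through a gap.}
Suppose that $a\sigma=2h+lb'$ for an even integer $l\geq0$. Then the particle crosses the gap with $l$ bounces and leaves it at height $n+h$, moving upwards. This condition on $h$ reads
$$
2h=\frac{an-lma'b'}{a+ma'} .
$$
For $l=k\pm1$ we have
$$
|an-lma'b'|\leq a|n-m\xi|+ma'b'<b'(a+ma').
$$
We obtain two distinct solutions $h_\pm$ with $|h_\pm|<b'/2$, and thus two distinct slopes.

For either solution, after one round (a corridor and a gap) the particle is $n$ units higher. Modulo $\ZZ^2$, it is back in its initial state if $m$ is odd, and in the mirror image of that state under $x_1\mapsto-x_1$ if $m$ is even. Two rounds therefore give a closed regular geodesic $c_\pm$ on $X$, possibly traversed more than once, with $\int_{c_\pm}dx_2=2n\neq0$.

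\smallskip\noindent\emph{Comparing the two geodesics.}
The first step applies to every $h$ between $h_-$ and $h_+$. It deforms the corridor passages of $c_-$ into those of $c_+$, with endpoints sliding along doors. Hence $c_+-c_-$ is homologous to a sum of two loops in the part of $X$ that lies over the gaps. This part consists of two vertical cylinders, one for each value of $\varepsilon_1$. The map $\tau_2$ rotates each of them by half a turn, so it fixes the homology classes of the two loops. Since $\tau_2^*=-1$ on $W_2$, every class in $W_2$ vanishes on $c_+-c_-$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kernel}]
Let $N_j$ be the kernel of the action of $G$ on $W_j$. Take multi-twists $Q_\pm$ in the directions of $c_\pm$. They act unipotently on the plane $W_2$ and preserve the same non-zero linear form on it. In a suitable basis both actions have the form $\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$, so $[Q_-,Q_+]\in N_2$. But $DQ_-$ and $DQ_+$ do not commute in $\Gamma$, being parabolic with different fixed directions. Thus the image of $N_2$ in $\Gamma$ is non-trivial. Exchanging the axes gives the same conclusion for $N_1$.

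We finish as in~\cite{Par}. By Lemma~\ref{lem:normal}, there are $K_1\in N_1$ and $K_2\in N_2$ whose derivatives are hyperbolic with no common fixed direction. The commutator $[K_1,K_2]$ lies in $N_1\cap N_2$ and has non-trivial image in $\Gamma$. By Lemma~\ref{lem:normal} again, some element of $N_1\cap N_2$ has a hyperbolic derivative that fixes neither axis. Let $K$ be a high power of this element. Then $DK$ sends both axes close to its attracting direction, so none of its entries vanishes.
\end{proof}

\section{Diffusion rates}
\label{sec:rates}

We now attach a direction to a sequence of integers and compute its diffusion rates.

\begin{Proposition}
\label{prop:rates}
There is an integer $p_0\geq2$ with the following property. Let $p_1,p_2,\ldots\geq p_0$ be integers tending to infinity, and set
$$
q_0=1,\qquad q_n=(p_1\cdots p_n)^2,\qquad t_n=q_{n-1}p_n .
$$
Suppose that $\log p_n/\log t_n$ tends to $\alpha$ along odd $n$ and to $\beta$ along even $n$. Then there is a direction in which every regular trajectory has horizontal rate $\alpha$ and vertical rate $\beta$.
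\end{Proposition}

\begin{proof}[Proof of Theorem~\ref{thm:joint}]
Choose $r_n\in[0,\infty)$ such that $r_n/(1+r_n)$ tends to $\alpha$ along odd $n$ and to $\beta$ along even $n$. Define inductively $p_n=np_0\lceil q_{n-1}^{\,r_n}\rceil$. Since $q_{n-1}\geq (n-1)!$, we have $\log p_n=(r_n+o(1))\log q_{n-1}$. Hence $\log p_n/\log t_n=r_n/(1+r_n)+o(1)$, and Proposition~\ref{prop:rates} applies.
\end{proof}

\subsection{Two estimates}
The direction will be built from the maps
$$
B_j(p)=P_j^{\,p}KP_j^{-p}K,\qquad j\in\{1,2\},\quad p\geq1 .
$$
We state the two estimates for $B_1$. They hold for $B_2$ with the coordinates exchanged. The constants $C,c>0$, and those implicit in $\asymp$ and $O(\cdot)$, depend only on $a,b,P_1,P_2,K$.

For $g\in G$ and a closed form $\eta$, put
$$
\Delta(g,\eta)=\sup_\gamma\Big|\int_{g\circ\gamma}\eta-\int_\gamma\eta\,\Big|,
$$
where $\gamma$ ranges over all paths in $X$. If $g$ fixes the class of $\eta$, then $g^*\eta-\eta$ is the differential of a bounded function, so $\Delta(g,\eta)$ is finite. Directly from the definition,
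\begin{equation}
\label{eq:Delta}
\Delta(fg,\eta)\leq\Delta(f,\eta)+\Delta(g,\eta),\qquad
\Delta(fgf^{-1},\eta)=\Delta(g,f^*\eta).
\end{equation}

\begin{Lemma}
\label{lem:error}
For all $p\geq1$, we have $\Delta(B_1(p),dx_1)\leq Cp$ and $\Delta(B_1(p),dx_2)\leq C$.
\end{Lemma}

\begin{proof}
The horizontal twist $P_1$ preserves $x_2$. By~\eqref{eq:Delta}, $\Delta(B_1(p),dx_2)\leq2\Delta(K,dx_2)<\infty$.

The horizontal cylinders of $X$ are of two kinds. On a cylinder that runs between two rows of scatterers, $P_1^{\,p}$ adds $p\psi$ to $x_1$, where $\psi$ is an affine function of the height with integer values on the boundary. On a cylinder that bounces between two neighbouring scatterers, $x_1$ stays in an interval of length $1-a$. There $P_1^{\,p}$ adds to $x_1$ a continuous real function $u_p$ with $|u_p|\leq1$, which vanishes on the boundary. Extending by zero, we get continuous maps $\psi\colon X\to\RR/\ZZ$ and $u_p\colon X\to[-1,1]$ such that
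$$
(P_1^{\,p})^*dx_1=dx_1+p\,d\psi+du_p .
$$
The case $p=1$ shows that $[d\psi]\in W_1$, so $\Delta(K,d\psi)$ is finite. Since $\Delta(K,du_p)\leq4$, \eqref{eq:Delta} gives
\[
\Delta(B_1(p),dx_1)\leq2\Delta(K,dx_1)+p\,\Delta(K,d\psi)+4\leq Cp .\qedhere
\]
\end{proof}

Let $\mathcal C=\{w\in\RR^2;\ \min(|w_1|,|w_2|)\leq\kappa|w|\}$, a closed cone around the two axes. As $DK$ has no zero entry, we can fix $\kappa>0$ so small that, for $w\in\mathcal C$, both coordinates of $DK\,w$ have absolute value $\asymp|w|$.

\begin{Lemma}
\label{lem:cone}
There is an integer $p_0\geq2$ such that, for $p\geq p_0$ and $w\in\mathcal C$, the vector $w'=DB_1(p)\,w$ lies in $\mathcal C$ and satisfies $|w'_1|\asymp p^2|w|$ and $|w'_2|\asymp p|w|$.
\end{Lemma}

\begin{proof}
We have $DP_1=\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$ with $s\neq0$. For large $p$ and $w\in\mathcal C$, the two coordinates of $D(P_1^{\pm p}K)\,w$ thus have absolute values $\asymp p|w|$ and $\asymp|w|$, respectively. In particular this vector lies in $\mathcal C$ when $p$ is large. Apply this first with $-p$ and then with $p$.
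\end{proof}

\subsection{Proof of Proposition~\ref{prop:rates}}
Take $p_0$ such that Lemma~\ref{lem:cone} holds for both $B_1$ and $B_2$. Let $g_0$ be the identity, and let $g_n$ be the product of the first $n$ factors of
$$
B_1(p_1)\,B_2(p_2)\,B_1(p_3)\,B_2(p_4)\cdots .
$$
The closed cones $Dg_n(\mathcal C)$ are nested, so they have a common unit vector $\theta$. We show that the horizontal rate in direction $\theta$ is $\alpha$. The vertical rate is obtained in the same way, with even indices in place of odd ones.

The vectors $v^n=(Dg_{n-1})^{-1}\theta$ lie in $\mathcal C$, and the derivative of the $n$-th factor sends $v^{n+1}$ to $v^n$. Lemma~\ref{lem:cone} gives $|v^n|\asymp p_n^2|v^{n+1}|$, whence
$$
|v^n|=e^{O(n)}/q_{n-1}=e^{O(n)}p_n/t_n .
$$
From now on $n$ is odd, so that $p_n=t_n^{\alpha+o(1)}$. The sequence $(t_n)$ is increasing, and $n=o(\log t_{n-2})$ because $p_n\to\infty$. Using Lemma~\ref{lem:cone} once more, we get
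\begin{equation}
\label{eq:velocity}
|v^n_1|\asymp|v^n|=t_n^{\alpha-1+o(1)},\qquad |v^n_2|\asymp|v^n|/p_n=t_n^{-1+o(1)} .
\end{equation}

Lift a regular trajectory in direction $\theta$ to a straight line $\gamma\colon[0,\infty)\to X$ with velocity $\theta$. Then $\gamma_n=g_{n-1}^{-1}\circ\gamma$ is a straight line with velocity $v^n$, which also avoids the cone points. Let $F(t)$ and $F_n(t)$ be the horizontal displacements of $\gamma$ and $\gamma_n$ at time $t$. By~\eqref{eq:Delta} and Lemma~\ref{lem:error}, uniformly in $t\geq0$,
\begin{equation}
\label{eq:compare}
|F(t)-F_n(t)|\leq\Delta(g_{n-1},dx_1)\leq C(p_1+p_3+\dots+p_{n-2})+Cn\leq t_{n-2}^{\alpha+o(1)} .
\end{equation}

\smallskip\noindent\emph{Upper bound.}
The speed of $\gamma$ is one, so we may assume $\alpha<1$. Given a large $t$, take the odd $n$ with $t_{n-2}\leq t<t_n$. Since $|F_n(t)|\leq t|v^n|$, the estimates \eqref{eq:velocity} and~\eqref{eq:compare} give
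$$
|F(t)|\leq t\cdot t_n^{\alpha-1+o(1)}+t_{n-2}^{\alpha+o(1)}\leq t^{\alpha+o(1)} .
$$
Thus the horizontal rate is at most $\alpha$.

\smallskip\noindent\emph{Lower bound.}
Consecutive rows of scatterers are separated by free horizontal strips of height $1-b$. The vertical velocity of a particle changes sign only when the particle is reflected back into such a strip. So a non-horizontal trajectory crosses a strip from one side to the other, without collision, before it has travelled a total vertical distance $2$.

By~\eqref{eq:velocity}, the trajectory $\gamma_n$ completes such a crossing before the time $2/|v_2^n|=t_n^{1+o(1)}$. During the crossing, $F_n$ varies by $(1-b)|v_1^n/v_2^n|\asymp p_n$. Hence there is a time $s_n$ with
$$
s_n\leq t_n^{1+o(1)}\quad\text{and}\quad|F_n(s_n)|\geq cp_n .
$$
Suppose $\alpha>0$. As $t_{n-2}\leq q_{n-1}=t_n^{1-\alpha+o(1)}$, the error in~\eqref{eq:compare} is at most $t_n^{\alpha(1-\alpha)+o(1)}$, which is $o(p_n)$. Therefore $|F(s_n)|\geq t_n^{\alpha+o(1)}$. In particular $s_n\to\infty$, and the horizontal rate is at least $\alpha$.

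Suppose $\alpha=0$. Both coordinates of $\theta=v^1$ are non-zero by Lemma~\ref{lem:cone}. So $\gamma$ itself crosses strips infinitely often, and each crossing changes $F$ by the same non-zero amount, up to sign. Thus $F(t)$ does not tend to $0$, and the horizontal rate is at least $0$. \qed

\end{document}
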